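\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\thom}{\text{\tt Hom}\,}
\newcommand{\thomp}{\text{\tt Hom}_+\,}
\newcommand{\dz}{{\mathbb Z}}
\newcommand{\zz}{{{\mathbb Z}_2}}
\newcommand{\dr}{{\mathbb R}}
\newcommand{\sym}{{\mathfrak S}}
\newcommand{\Sq}{\mathrm{Sq}^1}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\wti}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Sharp topological obstructions to graph colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Babson and Kozlov bounded the chromatic number of a graph $G$ in terms of
the complex $\thom(T,G)$, where $T$ is an odd cycle or a complete graph. We
extend the Stiefel-Whitney form of their theorem to every graph $T$ with an
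involution $\gamma$ flipping an edge. We define an integer
$\sigma(T,\gamma)$ and prove:
\begin{quote}
{\it If $\varpi_1^k(\thom(T,G))\neq0$, then
$\chi(G)\geq k+\sigma(T,\gamma)+2$. The constant is best possible for every
triangle-free $T$.}
\end{quote}
For the connectivity form of the theorem we find further obstructions, which
a single involution does not detect. As a result there are infinitely many
Kneser test graphs of every chromatic number, and all $5$-chromatic Kneser
graphs are test graphs. We also exhibit Kneser graphs which are not test
graphs, and complete the classification of triangle-free stable Kneser test
graphs.
\end{abstract}

\maketitle

\section{Introduction}

Topology entered the study of the chromatic number $\chi(G)$ through the
Kneser graphs. The vertices of the Kneser graph $\Gamma_{s,n}$ are the
$s$-subsets of $[n]$, two of them being adjacent when they are disjoint.
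Writing $d=n-2s$, Lov\'asz \cite{Lo} proved $\chi(\Gamma_{s,n})=d+2$ by
showing that a complex homotopy equivalent to $\thom(K_2,\Gamma_{s,n})$ is
$(d-1)$-connected.

Here $\thom(T,G)$ is the polyhedral complex whose cells are the assignments
$\eta$ of nonempty sets $\eta(v)\subseteq V(G)$ to the vertices of $T$, such
that $\eta(u)$ is completely joined to $\eta(v)$ for each edge $uv$ of $T$.
Faces are obtained by shrinking the sets. Graphs are finite, and have no
loops unless we say so. An involution $\gamma$ of $T$ is {\bf flipping} if it
exchanges the ends of some edge. It then acts freely on $\thom(T,G)$. For a
free $\zz$-complex $Z$ we write $\varpi_1(Z)\in H^1(Z/\zz;\zz)$ for the first
Stiefel-Whitney class. Odd cycles carry a reflection, and complete graphs
carry a transposition.

\begin{thm}\label{thmbk}
{\rm (Babson-Kozlov, \cite{BK03,BK06,BK07}; Schultz, \cite{S09a}).}
\begin{enumerate}
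\item[(a)] If $\varpi_1^k(\thom(C_{2r+1},G))\neq0$, then $\chi(G)\geq k+3$.
\item[(b)] If $\varpi_1^k(\thom(K_m,G))\neq0$, then $\chi(G)\geq k+m$.
\end{enumerate}
\end{thm}

This was announced in \cite{BK03}, and the first complete proof of (a) is in
\cite{S09a}. It led to the following notions, see \cite{Ko,DS}. The pair
$(T,\gamma)$ is a {\bf Stiefel-Whitney test graph} if
$\varpi_1^k(\thom(T,G))\neq0$ always implies $\chi(G)\geq k+\chi(T)$. The
graph $T$ is a {\bf homotopy test graph} if $k$-connectedness of $\thom(T,G)$
always implies $\chi(G)\geq k+\chi(T)+1$. The first property implies the
second.

Not every graph is a homotopy test graph \cite{HL}, and the problem of
characterizing those which are is raised in \cite[\S6.1]{Ko}. Schultz
\cite{S09b} gave a sufficient condition in terms of equivariant maps from
spheres to $\thom(K_2,T)$, and Dochtermann and Schultz \cite{DS} constructed
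examples of every chromatic number. Matsushita \cite{Ma} settled the
bipartite case.

The work closest to ours is \cite{S11}. It treats the stable Kneser graph
$S\Gamma_{s,n}\subseteq\Gamma_{s,n}$, induced by the sets which contain no
two cyclically consecutive elements. This family includes the odd cycles
($d=1$) and the complete graphs ($s=1$). Schultz proved that $S\Gamma_{s,n}$
is a homotopy test graph if $d\leq2$, or if $d=4$ and $s$ is even. He proved
that it is not one if $s$ is sufficiently large and either
$d\notin\{0,1,2,4,8\}$, or $d=8$ and $s$ is odd. For $d\equiv3\pmod 4$ every
$s\geq2$ is large enough \cite{S13}. The cases $d=4$ with $s$ odd, and $d=8$
with $s$ even, were left open. His positive results carry over to
$\Gamma_{s,n}$. As far as we know, no other non-complete Kneser graph had
been decided in either direction.

Our first result extends Theorem~\ref{thmbk} to all graphs with a flipping
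involution. Throughout the paper $X=\thom(K_2,T)$, and
$\zz=\langle\tau\rangle$ acts on $X$ by reversing $K_2$. Cohomology has
coefficients in $\zz$ unless indicated otherwise. The Borel cohomology
$H^*_{\zz\times\langle\gamma\rangle}(X)$ is an algebra over $\zz[t,x]$, where
$t$ and $x$ are the classes of degree one belonging to $\tau$ and $\gamma$.

\begin{df}
Let $\sigma(T,\gamma)$ be the least $i\geq0$ such that
\[
t^R\in x^{R-i}\,H^i_{\zz\times\langle\gamma\rangle}(X)
\quad\text{for infinitely many }R.
\]
\end{df}

\begin{thm}\label{thmmain}
Let $\gamma$ be a flipping involution of a graph $T$, and let
$\sigma=\sigma(T,\gamma)$.
\begin{enumerate}
\item[(a)] If $\varpi_1^k(\thom(T,G))\neq0$, then $\chi(G)\geq k+\sigma+2$.
\item[(b)] If $T$ is triangle-free, then
$\varpi_1^{N-\sigma-2}(\thom(T,K_N))\neq0$ for infinitely many $N$. Thus the
constant in {\rm(a)} cannot be increased.
\end{enumerate}
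\end{thm}

Taking $G=T$ and $k=0$ gives $\sigma\leq\chi(T)-2$. Hence a triangle-free
pair $(T,\gamma)$ is a Stiefel-Whitney test graph if and only if
$\sigma=\chi(T)-2$. When Lov\'asz' bound is tight for $T$, this becomes a
condition on the fixed point set $X^\gamma$. Call a space {\bf $k$-acyclic}
if it is nonempty and its reduced mod~2 homology vanishes in degrees at
most~$k$.

\begin{crl}\label{crlfix}
Assume that $\chi(T)=d+2\geq3$ and that $X$ is $(d-1)$-acyclic. If
$\varpi_1^{d-1}(X^\gamma)\neq0$, then $\sigma(T,\gamma)=d$, and $(T,\gamma)$
is a Stiefel-Whitney test graph. If $\varpi_1^{d-1}(X^\gamma)=0$ and $T$ is
triangle-free, then $(T,\gamma)$ is not one.
\end{crl}

The first assertion is a homological form of a criterion in
\cite[\S4]{S09b}. It contains Theorem~\ref{thmbk}, because
$(X,X^\gamma)\cong(S^d,S^{d-1})$ for $C_{2r+1}$ and for $K_m$, $m\geq3$.

For the connectivity bound, the condition on $X^\gamma$ can be relaxed by
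using further symmetries.

\begin{thm}\label{thmconn}
Let $\gamma$ be a flipping involution of $T$, let $\Pi$ be a group of
automorphisms of $T$ commuting with $\gamma$, and let $d\geq1$, $k\geq-1$.
Assume that $X$ is $(d-1)$-acyclic, and that no class
\[
t^i+c_1t^{i-1}+\dots+c_i,\qquad 0\leq i<d,\quad c_j\in H^j(B\Pi),
\]
is zero in $H^*_{\zz\times\Pi}(X^\gamma)$. If $\thom(T,G)$ is $k$-acyclic,
then $\chi(G)\geq k+d+3$.
\end{thm}

\begin{thm}\label{thmkn}
Let $d=n-2s\geq1$, let $q$ be the least power of $2$ greater than $d$, and
let $\nu\in\{0,\dots,2q-1\}$ be the residue of $n$ modulo $2q$.
\begin{enumerate}
\item[(a)] If $\nu\leq d$, then $\Gamma_{s,n}$ is a homotopy test graph.
\item[(b)] If $d=3$, then $\Gamma_{s,n}$ is a homotopy test graph.
\item[(c)] If $\nu\geq q+d$ and $s>d\geq q/2+2$, then $\Gamma_{s,n}$ is not a
homotopy test graph.
\end{enumerate}
\end{thm}

For each fixed $d$, part (a) covers a set of values of $s$ of density greater
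than $1/4$. The smallest graph covered by (c) is $\Gamma_{12,30}$. For
$s>d\geq3$, no involution makes $\Gamma_{s,n}$ a Stiefel-Whitney test graph
(Remark~\ref{remsw}), so (a) and (b) cannot be deduced from a statement of
the form of Theorem~\ref{thmbk}. We do not decide the remaining Kneser
graphs. For stable Kneser graphs the answer is complete in the triangle-free
range $s>d$.

\begin{thm}\label{thmst}
Let $s>d=n-2s\geq1$. Then $S\Gamma_{s,n}$ is a homotopy test graph if and
only if $d\leq2$, or $d=4$ and $s$ is even.
\end{thm}

The lower bounds rest on Section~\ref{sect_eq}. The sharpness statements rest
on Section~\ref{sect_plus}, where the chain complex of $\thom(T,K_N)$ is
determined below degree $2N-|V(T)|$, for every triangle-free $T$.

\section{Equivariant cohomology of the $\thom$ complexes}\label{sect_eq}

Let a finite group $\Pi$ act on $T$, not necessarily faithfully. Then
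$\zz\times\Pi$ acts on $X$, and $H^*(B(\zz\times\Pi))=H^*(B\Pi)[t]$. We write
$\deg_t$ for the degree in $t$. A class $p\in H^*(B\Pi)[t]$ {\bf vanishes on}
a $(\zz\times\Pi)$-space $Z$ if its image in $H^*_{\zz\times\Pi}(Z)$ is zero.
These classes form the index of Fadell and Husseini \cite{FH}. We shall use
four known facts.

\begin{enumerate}
\item[(F1)] Composition is a map of face posets
$\mu:\thom(T,G)\times X\to\thom(K_2,G)$. It is $\zz$-equivariant and
invariant under the diagonal action of $\Pi$. Its use in this subject is due
to Schultz \cite{S09b}. The complex $\thom(K_2,K_N)$ is the sphere $S^{N-2}$
with the antipodal action \cite{BK06}.

\item[(F2)] If $Z$ has a nowhere zero equivariant map to a real
representation, then the mod~2 Euler class of that representation vanishes
on~$Z$.

\item[(F3)] Let $E\subseteq\Pi$ be an elementary abelian $2$-group. A
character $\lambda\in\operatorname{Hom}(E,\zz)=H^1(BE)$ is {\bf realized} in
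$Z$ if the group $\{(\lambda(g),g)\mid g\in E\}$ fixes a point of $Z$. In
that case, for every $p$ vanishing on $Z$, the polynomial
$p|_E\in H^*(BE)[t]$ has the root $\lambda$. For example, an edge flipped by
$\gamma$ realizes the character $x$ of $\langle\gamma\rangle$ in $X$.

\item[(F4)] Let $T=\Gamma_{s,n}$, and let $Q$ be the order complex of the
poset of pairs $(A,B)$ of disjoint subsets of $[n]$ with $|A|,|B|\geq s$. It
has dimension $d$. Taking unions, and taking all $s$-subsets, are inverse
$(\zz\times\sym_n)$-homotopy equivalences between $X$ and $Q$. The rule
$(A,B)\mapsto1_A-1_B$ extends linearly to an equivariant map $Q\to\dr^n$,
where $\tau$ acts by $-1$. Each of its values has at most $d$ zero
coordinates.
\end{enumerate}

\begin{prop}\label{prper}
Let $\Pi=\langle\gamma\rangle$. If $t^a$ vanishes on $X^\gamma$, then
$t^{a+2^j}+x^{2^j}t^a$ vanishes on $X$ whenever $2^j>\dim X$.
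\end{prop}

\begin{proof}
The complement $X\setminus X^\gamma$ retracts equivariantly onto the order
complex of the non-fixed cells. Neither $\tau$ nor $\gamma$ has a fixed point
there. Its quotient by $\tau\gamma$ is therefore a free $\zz$-complex of
dimension less than $2^j$, and maps equivariantly to $S^{2^j-1}$. By (F2),
$(t+x)^{2^j}$ vanishes on $X\setminus X^\gamma$. Since $t^a$ vanishes on an
invariant open neighborhood of $X^\gamma$, the product vanishes on $X$.
\end{proof}

A {\bf $\Pi$-chain map} will mean an equivariant chain map preserving
augmentations. A $\Pi$-chain map between free complexes preserves the classes
coming from $H^*(B\Pi)$, since maps to a free resolution are unique up to
homotopy.

Let $\Bbbk$ be $\dz$ or $\zz$, and let $\Bbbk(R)$ denote $\Bbbk$ with $\tau$
acting by $(-1)^R$. For $R\geq2$, let $e_R$ be the nonzero element of
$H^R(B\zz;\Bbbk(R))\cong\zz$. For $\Bbbk=\zz$ we have $e_R=t^R$. The
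Bockstein $\beta$ with values in $\dz(R)$ reduces modulo~2 to $\Sq+Rt$, so
for $\Bbbk=\dz$ we have $e_R=\beta(t^{R-1})$. The next statement is standard;
compare \cite{Wa}.

\begin{prop}\label{prchain}
Let $Z$ be a free $\zz$-complex.
\begin{enumerate}
\item[(1)] If $e_R$ vanishes on $Z$, then there is a $\zz$-chain map
$C_*(Z;\Bbbk)\to C_*(S^{R-1};\Bbbk)$.
\item[(2)] $\varpi_1^k(Z)\neq0$ if and only if there is a $\zz$-chain map
$C_*(S^k;\zz)\to C_*(Z;\zz)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take a $\zz$-chain map $f:C_*(Z)\to C_*(S^\infty)$. The cocycle
$\partial f_R$, with values in $H_{R-1}(S^{R-1})=\Bbbk(R)$, represents $e_R$.
Write it as $h\partial$. Replace $f_{R-1}$ by $f_{R-1}-h$, and replace $f_i$
by $0$ for $i\geq R$.

(2) A $\zz$-chain map pulls $\varpi_1^k(Z)$ back to $\varpi_1^k(S^k)\neq0$.
Conversely, lift a cycle of $Z/\zz$ on which $\varpi_1^k$ equals $1$ to a
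chain $c_k$, and solve $\partial c_i=(1+\tau)c_{i-1}$ for $i=k,\dots,1$. The
connecting map of the transfer sequence is the cap product with $\varpi_1$,
so $c_0$ has augmentation $1$. The chains $c_i$ define the required map.
\end{proof}

The following proposition converts a coloring into a polynomial relation. It
is the main step towards Theorem~\ref{thmconn}.

\begin{prop}\label{printer}
Let $d\geq1$, $k\geq-1$ and $R=k+d+1$. Assume that $X$ is $(d-1)$-acyclic,
that $Y=\thom(T,G)$ is $k$-acyclic, and that $\chi(G)\leq k+d+2$. Then there
is $p\in H^*(B\Pi)[t]$, homogeneous of degree $R$, such that
\[
\deg_tp<d,\qquad t^R+p\text{ vanishes on }X,\qquad \Sq p=Rtp.
\]
\end{prop}

\begin{proof}
By (F1), a coloring with $R+1$ colors gives a $\Pi$-invariant $\zz$-map
$X\times Y\to S^{R-1}$. Suspending it, we obtain a map from the join $X*Y$ to
$\dr^R\cup\{\infty\}$ which sends $X$ to $0$ and $Y$ to $\infty$. Let
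$U\in H^R_{\zz\times\Pi}(X*Y)$ be the pullback of the Thom class. It
restricts to $t^R$ on $X$ and to $0$ on $Y$, and $\Sq U=RtU$.

The join is $R$-acyclic. Hence the map
$H^*(B\Pi)[t]\to H^*_{\zz\times\Pi}(X*Y)$ is bijective in degree $R$ and
injective in degree $R+1$. The preimage $p$ of $U$ therefore has the last two
properties. Since $\tau$ acts trivially on $Y$, each coefficient of $p$ maps
to zero in $H^*_\Pi(Y)$. But $H^*(B\Pi)\to H^*_\Pi(Y)$ is injective up to
degree $k+1=R-d$. So the coefficient of $t^i$ is zero for $i\geq d$.
\end{proof}

\section{$\thomp$ and the stable range}\label{sect_plus}

Allowing empty sets in the definition of $\thom(T,K_N)$ produces the
simplicial complex $\thomp(T,K_N)$ of \cite{BK03}. It is the $N$-fold join of
the independence complex $\Ind(T)$, one factor for each color. Babson and
Kozlov filtered it by supports to compute homology for odd cycles. We use
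their filtration to compare two functors of $T$.

Fix $N\geq\max(\chi(T),3)$, and put $Y=\thom(T,K_N)$ and
$\Sigma=\thom(K_2,K_N)$. Let $C_*$ denote the simplicial chains of the
barycentric subdivision, with coefficients in $\Bbbk$. Let $\wti C_*$ be the
kernel of the augmentation $\varepsilon$. Using the shuffle product, define
\[
\Phi:\wti C_*(Y)\to L:=\operatorname{Hom}_{\Bbbk[\zz]}
\bigl(C_*(X),\wti C_*(\Sigma)\bigr),\qquad
\Phi(y)(c)=\mu_\#(y\times c).
\]
This is a chain map, and it is natural in $T$.

\begin{prop}\label{prstable}
If $T$ is triangle-free, then the mapping cone of $\Phi$ has no homology in
degrees at most $2N-|V(T)|$.
\end{prop}

\begin{proof}
For $S\subseteq V(T)$, write $X_S,Y_S,L_S,\Phi_S$ for the objects attached to
the induced subgraph $T[S]$, and let $M_S$ be the cone of $\Phi_S$. We prove
by induction on $|S|$ that $H_i(M_S)=0$ for $i+|S|\leq2N$. For $S=\emptyset$
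both complexes are zero. Let $S\neq\emptyset$.

Suppose first that $\Ind(T[S])$ is disconnected. Then $S$ splits into two
nonempty parts which are completely joined. There are no triangles, so $T[S]$
is complete bipartite. Choose an edge $e\subseteq S$. The restriction
$Y_S\to Y_e$ is a homotopy equivalence, because $T[S]$ folds onto $e$
\cite{BK06}. The complex $X_S$ consists of two disjoint products of simplices
exchanged by $\tau$, so $X_e\to X_S$ is a $\zz$-homotopy equivalence. Since
$\Phi_e$ is an isomorphism, $M_S$ is acyclic.

Suppose now that $\Ind(T[S])$ is connected. For a contravariant functor $F$
from the subsets of $S$ to chain complexes, let
\[
\Tot F=\bigoplus_{U\subseteq S}F_U[\,|U|\,].
\]
Here the brackets raise degrees, and the differential combines the internal
one with the alternating sum of the restrictions $F_U\to F_{U\setminus v}$.
We compute $\Tot$ for the source and for the target of $\Phi$.

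For the source we may use cellular chains, since subdivision commutes with
projections of products of simplices. A cell $\eta$ of $Y_U$ is a simplex of
$\thomp(T[S],K_N)$ with support $U$ and with $\dim\eta+|U|$ vertices.
Deleting a color from a set $\eta(v)$ of size at least two gives a term of
the cellular boundary. Deleting the only color of $\eta(v)$ gives the
restriction to $U\setminus v$. Thus $\Tot C_*(Y_\bullet)$ becomes the
augmented chain complex of $\Ind(T[S])^{*N}$, graded by the number of
vertices. This join is $(2N-2)$-connected, so there is no homology below
degree $2N$. The same holds for $\Tot\wti C_*(Y_\bullet)$, because $\Tot$ of
a constant functor is acyclic.

The target $\Tot L_\bullet$ is acyclic. To see this, filter it by internal
degree. The graded pieces split over the $\zz$-orbits of simplices of $X_S$.
A simplex involving the vertex set $U_0\subseteq S$ contributes the same
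group for every $U$ with $U_0\subseteq U\subseteq S$. We have $U_0\neq S$,
since a spanning complete bipartite subgraph would disconnect $\Ind(T[S])$.
So each contribution is acyclic.

It follows that $\Tot M_\bullet$ has no homology in degrees at most $2N$. By
induction, neither does its subcomplex formed by the terms with $U\neq S$.
The same is then true of the quotient $M_S[\,|S|\,]$.
\end{proof}

The complex $C_*(X)$ is free over $\Bbbk[\zz]$, and $\wti C_*(\Sigma)$ is
quasi-isomorphic to its top homology. This computes $H_*(L)$, and extends the
calculation for odd cycles in \cite[\S4]{BK03} as follows.

\begin{crl}\label{crlhom}
If $T$ is triangle-free and $i<2N-|V(T)|$, then
\[
\wti H_i(\thom(T,K_N);\Bbbk)\cong H^{N-2-i}(X/\zz;\Bbbk(N-1)).
\]
\end{crl}

\begin{prop}\label{prlift}
Let $\Pi$ act on a triangle-free graph $T$ with at least one edge, and let
$Z$ be a free $\Pi$-complex with $\dim Z\leq2N-|V(T)|$. If $e_{N-1}$ vanishes
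on $Z\times_\Pi X$, then there is a $\Pi$-chain map $C_*(Z)\to C_*(Y)$.
\end{prop}

\begin{proof}
Let $L^+$ be the complex of those
$g\in\operatorname{Hom}_{\Bbbk[\zz]}(C_*(X),C_*(\Sigma))$ for which
$\varepsilon g$ is a scalar multiple of $\varepsilon$. This scalar is an
augmentation of $L^+$, with kernel $L$. The formula for $\Phi$ defines a
$\Pi$-chain map $\Phi^+:C_*(Y)\to L^+$, whose cone has the same homology as
the cone of $\Phi$.

Proposition~\ref{prchain}(1) provides a $\zz$-chain map
$C_*(Z)\otimes_\Pi C_*(X)\to C_*(\Sigma)$. Its adjoint is a $\Pi$-chain map
$f:C_*(Z)\to L^+$. As $C_*(Z)$ is free, Proposition~\ref{prstable} shows that
the composite of $f$ with the inclusion into the cone of $\Phi^+$ is
equivariantly null-homotopic. Hence $f$ lifts through $\Phi^+$ up to
equivariant chain homotopy. A chain homotopy does not change augmentations.
\end{proof}

To return from spaces to graphs we use a construction of Schultz
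\cite[Theorem 10.1]{S11}. A {\bf core} is a graph whose endomorphisms are all
automorphisms.

\begin{prop}\label{prreal}
Let $T$ be a connected core with at least one edge, let
$\Pi=\operatorname{Aut}T$, and let $Z$ be a finite free simplicial
$\Pi$-complex with a $\Pi$-map to $\thom(T,K_N)$. Then there is a graph $G$
with $\chi(G)\leq N$ and $\thom(T,G)\simeq Z$.
\end{prop}

\begin{proof}
Let $Z'$ be the $1$-skeleton of a sufficiently fine iterated barycentric
subdivision of $Z$, with a loop at each vertex, and let $G=T\times_\Pi Z'$.
Simplicial approximation and the first structure theorem of
\cite[\S1.2]{DS} give a homomorphism $G\to K_N$. The second structure theorem
there gives $\thom(T,G)\simeq\thom(T,T)\times_\Pi\thom(T,Z')$. Finally,
$\thom(T,T)$ is the discrete set $\Pi$, and $\thom(T,Z')\simeq Z$ by
\cite{Do}.
\end{proof}

We can now prove a partial converse of Proposition~\ref{printer}.

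\begin{prop}\label{prnon}
Let $T$ be a connected triangle-free core with $\chi(T)=d+2\geq3$, and let
$\Pi=\operatorname{Aut}T$. Assume that $X$ is $\zz$-homotopy equivalent to a
free complex of dimension $d$. Suppose that for infinitely many $R$ there is
$\Theta\in H^*(B\Pi)[t]$, homogeneous of degree $R-1$ and vanishing on $X$,
such that
\begin{equation}\label{eqtheta}
\deg_t\,(t^R+\Sq\Theta+Rt\Theta)<d.
\end{equation}
Then $T$ is not a homotopy test graph.
\end{prop}

\begin{proof}
Take such an $R$, large, and put $N=R+1$, $\ell=R-d$ and $\Bbbk=\dz$. We may
assume $3\leq\ell\leq2N-|V(T)|$. We may also assume that $Y=\thom(T,K_N)$ is
simply connected, since it is $(N-\Delta-2)$-connected, where $\Delta$ is the
maximal degree of $T$ \cite{CK}. By Corollary~\ref{crlhom}, $Y$ is then
$(\ell-2)$-connected. Let $Z$ be the $(\ell+1)$-fold join of $\Pi$. It is
free, $\ell$-dimensional and $(\ell-1)$-connected.

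Since $R>\ell$, the transfer shows that $H^R(B\zz\times Z/\Pi;\dz(R))$ is
killed by $2$. Reduction modulo~2 is therefore injective on this group. The
element $\beta(t^{R-1}+\Theta)$ reduces to the polynomial in
\eqref{eqtheta}. The coefficients of that polynomial have degree greater than
$\ell$, so they vanish on $Z/\Pi$. Hence $\beta(t^{R-1}+\Theta)=0$ in this
group. Pulling back to the Borel construction of the $\zz$-space
$Z\times_\Pi X$, where $\Theta=0$, we find that $e_R$ vanishes on
$Z\times_\Pi X$. Proposition~\ref{prlift} gives a $\Pi$-chain map
$\varphi:C_*(Z)\to C_*(Y)$.

Choose a cellular $\Pi$-map $g$ from the $(\ell-1)$-skeleton of $Z$ to $Y$.
There is an equivariant $h$ with $\varphi-g_\#=\partial h+h\partial$ in
degrees at most $\ell-2$. For each $(\ell-1)$-cell $c$, the chain
$(\varphi-g_\#-h\partial)c$ is a cycle. By the Hurewicz theorem we can change
$g$ equivariantly on these cells so that all these cycles bound. For an
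$\ell$-cell $c$, the cycle $g_\#\partial c$ is now homologous to
$\varphi\partial c=\partial\varphi c$. By the Hurewicz theorem again, $g$
extends to a $\Pi$-map $Z\to Y$.

Proposition~\ref{prreal} yields a graph $G$ such that $\thom(T,G)$ is
$(\ell-1)$-connected, while $\chi(G)\leq N<\ell+\chi(T)$.
\end{proof}

\section{The characteristic classes and the proofs of the theorems}

Call a polynomial in $t$ {\bf additive} if all exponents occurring in it are
powers of $2$. If $\Lambda$ is a group of characters of an elementary abelian
$2$-group, then the Dickson polynomial $\prod_{\lambda\in\Lambda}(t+\lambda)$
is additive. Repeated squaring shows that the remainder of $t^{2^j}$ modulo a
monic additive polynomial of degree $q$ is additive. In particular this
remainder has degree at most $q/2$, and is divisible by $t$.

We first construct the relations needed for Kneser graphs. We use the theorem
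of Gunawardena, Lannes and Zarati \cite{GLZ}: restriction identifies
$H^*(B\sym_j)$ with the ring of families of classes in $H^*(BE)$, indexed by
the elementary abelian $2$-subgroups $E\subseteq\sym_j$, which are compatible
with inclusions and conjugations.

\begin{prop}\label{prrel}
Let $T=\Gamma_{s,n}$, let $d,q,\nu$ be as in Theorem~\ref{thmkn}, and assume
$\nu\geq q+d$. For every power $w$ of $2$ there is
$\rho\in H^*(B\sym_n)[t]$, homogeneous of degree $wq$, such that
$\deg_t\rho\leq q/2$ and $t^{wq}+\rho$ vanishes on $X$.
\end{prop}

\begin{proof}
Put $y=t^w$. For an orbit $O$ of an elementary abelian $2$-group $E$, let
$D_O=\prod(t+\lambda)$, the product being over the $|O|$ characters which are
trivial on the stabilizer. Divide with remainder:
\[
y^{|O|}=D_Ov_O+\rho_O,\qquad\deg_t\rho_O\leq|O|/2.
\]
For a finite $E$-set $\Omega$, define $D_\Omega$, $v_\Omega$ and
$\rho_\Omega$ as products over the orbits.

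Under a subgroup of $E$, the orbit $O$ splits into $m$ copies of an orbit
$O'$, where $m$ is a power of $2$. Then $D_O$ restricts to $D_{O'}^m$. By
uniqueness of division, $v_O$ restricts to $v_{O'}^m$. The classes $v_{[j]}$,
for $E\subseteq\sym_j$, thus form a compatible family, and define
$v_j\in H^*(B\sym_j)[t]$. The classes $D_{[j]}$ are the restrictions of the
Euler class $D_j$ of the permutation representation $\dr^j$, on which $\tau$
acts by $-1$.

Let $\Psi_j$ be the transfer of $D_jv_j$ from $\sym_j\times\sym_{n-j}$ to
$\sym_n$. If $j>d$, the first $j$ coordinates of the map in (F4) have no
common zero. So $D_j$ vanishes on $X$ by (F2), and $\Psi_j$ vanishes on $X$
by naturality of the transfer. Transfers into an elementary abelian $2$-group
from its proper subgroups are zero. Hence the double coset formula gives
$\Psi_j|_E=\sum D_\Omega v_\Omega$, summed over the $E$-invariant $j$-subsets
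$\Omega\subseteq[n]$.

Let $b=2q-1-\nu$. Then $q-b>d$, so the class
\[
\Theta=\sum_{i=0}^b\binom bi\,y^i\,\Psi_{q-i}
\]
vanishes on $X$. Its restriction to $E$ is the coefficient of $z^q$ in
\[
(1+yz)^b\prod_{O\subseteq[n]}\bigl((1+yz)^{|O|}+\rho_Oz^{|O|}\bigr)
=\sum_{\Omega}\rho_\Omega\,z^{|\Omega|}(1+yz)^{n+b-|\Omega|},
\]
where $\Omega$ runs over all $E$-invariant subsets of $[n]$. We have
$n+b\equiv2q-1\pmod{2q}$. So a set $\Omega$ of size $j\leq q$ contributes
$\binom{2q-1-j}{q-1}y^{q-j}\rho_\Omega$. By Lucas' theorem this binomial
coefficient is odd exactly for $j=0$ and $j=q$. Therefore
\[
\Theta|_E=y^q+\sum_{|\Omega|=q}\rho_\Omega .
\]
The subgroups $E$ detect cohomology, so $\rho=\Theta+y^q$ satisfies
$\deg_t\rho\leq q/2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thmconn}]
Suppose $\chi(G)\leq k+d+2$. Apply Proposition~\ref{printer} to the group
$\langle\gamma\rangle\times\Pi$, and write $p=\sum_ip_ix^{R-i}$, where
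$p_i\in H^*(B\Pi)[t]$ is homogeneous of degree $i$. The Borel cohomology of
$X^\gamma$ is the polynomial ring $H^*_{\zz\times\Pi}(X^\gamma)[x]$, and in
it $p=t^R$. Hence $p_i$ vanishes on $X^\gamma$ for $i<R$, and in particular
for $i<d$.

By hypothesis, the coefficient of $t^i$ in $p_i$ is therefore zero for $i<d$.
It is zero for $i\geq d$ as well, since $\deg_tp<d$. This says that
$p|_{\langle\gamma\rangle}=0$. But $x$ is realized in $X$, so (F3) gives
$p|_{\langle\gamma\rangle}(x)=x^R$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thmkn}]
Recall that $X$ is $(d-1)$-connected and $\chi(T)=d+2$.

(a) Let an elementary abelian group $E$ of order $2q$ act freely on
$n-\nu\geq2s$ points of $[n]$, fixing the others. A nonzero character
$\lambda$ cuts each free orbit into two halves. This produces a pair
$(A,B)\in Q$, so $\lambda$ is realized in $X$.

Choose $1\neq\gamma\in E$. It consists of at least $s$ transpositions, so it
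is flipping. There are $q-1\geq d$ nonzero characters which are trivial on
$\gamma$, and they are realized in $X^\gamma$. By (F3), a monic polynomial
vanishing on $X^\gamma$ has at least $d$ roots in the domain $H^*(BE)$. Its
degree is thus at least $d$, and Theorem~\ref{thmconn} applies with $\Pi=E$.

(b) Suppose that $T$ is not a homotopy test graph. Then
Proposition~\ref{printer}, with $\Pi=\sym_n$, gives $p$ of degree $R\geq3$
with $\deg_tp\leq2$.

First let $V=\zz\times\zz$ act on $[n]$ with $\lfloor n/4\rfloor$ free
orbits, fixing the other points. The nonzero characters are realized as in
(a). The zero character is realized by $(A,[n]\setminus A)$, where $A$ is a
union of free orbits with $s\leq|A|\leq s+3$. So $p|_V(\lambda)=\lambda^R$
for all four characters. In particular $p|_V$ has no constant term, and is
therefore additive. It follows that
$(\lambda+\lambda')^R=\lambda^R+\lambda'^R$ for a basis $\lambda,\lambda'$.
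Hence $R$ is a power of $2$, and $4$ divides $R$.

Next let $E$ be generated by $(1\,2),\dots,(2s+1\;\,2s+2)$. It fixes the
point $n$. We claim that $Q^E$ is connected. Consider the poset of
$E$-invariant sets $A$ with $s\leq|A|\leq s+3$. Those not containing $n$ form
two consecutive levels of a Boolean lattice, and these are connected. Any
other set is joined to them by deleting $n$, after first adding a pair if
$|A|=s$. So this poset is connected. Now each $(A,B)\in Q^E$ lies below
$(A,[n]\setminus A)$. For $A\subset A'$, the pair $(A,[n]\setminus A')$ lies
below both $(A,[n]\setminus A)$ and $(A',[n]\setminus A')$. The claim
follows.

Thus $1$ and $t$ are nonzero in $H^*(Q^E/\zz)$, whereas $t^R=0$ there, since
$\dim Q=3$. So $p|_E$ is zero in $H^*(Q^E/\zz)\otimes H^*(BE)$, which forces
$p|_E=at^2$. Being restricted from $\sym_n$, the class $a$ is a symmetric
polynomial in the standard generators $x_1,\dots,x_{s+1}$ of $H^*(BE)$. Its
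degree is $R-2\equiv2\pmod4$, and $\Sq p=0$ gives $\Sq a=0$.

The symmetric polynomials form the ring $H^*(BO(s+1))$. Its $\Sq$-cohomology
is generated by the classes $w_{2i}^2$ (see \cite{Bro}), so it lies in
degrees divisible by $4$. Hence $a=\Sq a'$, with $a'$ symmetric of odd
degree.

Let $j$ be the even member of $\{s,s+1\}$, and let $\gamma$ be the product of
$j$ of the generators of $E$. The $i$th elementary symmetric polynomial
restricts to $\binom jix^i$ on $\langle\gamma\rangle$, and this is zero for
odd $i$. So $a'$, $a$ and $p$ all restrict to zero. Since $\gamma$ is
flipping, this contradicts (F3).

(c) The graph $T$ is a connected core with automorphism group $\sym_n$
\cite[Chapter 7]{GR}, and it is triangle-free because $s>d$. Take
$\Theta=t^{wq}+\rho$ from Proposition~\ref{prrel}, and let $R=wq+1$. Then
$t^R+\Sq\Theta+Rt\Theta=\Sq\rho+t\rho$ has degree at most $q/2+1<d$ in $t$.
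As $w$ is an arbitrary power of $2$, Proposition~\ref{prnon} applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thmst}]
The positive cases are proved in \cite{S11}. Assume then that $d\geq3$, and
that $s$ is odd if $d=4$. The graph $T=S\Gamma_{s,n}$ is triangle-free. It is
vertex-critical with $\chi(T)=d+2$ \cite{Sr}, hence a connected core. Its
automorphism group $\Pi$ is dihedral of order $2n$ \cite{Bra}.

By \cite[\S\S4,5]{S11} there is a $(\zz\times\Pi)$-map from the unit sphere
of a $(d+1)$-dimensional representation $W$ to $X$, which is a $\zz$-homotopy
equivalence. Here $\tau$ acts on $W$ by $-1$, and $\Pi$ acts as follows. For
odd $d$, both eigenspaces of a reflection have dimension $(d+1)/2$. For even
$d$, the generating rotation acts by
$-\operatorname{diag}(1,\theta,\theta^2,\dots,\theta^{d/2})$, where $\theta$
is the plane rotation by $2\pi/n$, and reflections act as reflections on each
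of the $d/2$ planes.

The Euler class $P\in H^*(B\Pi)[t]$ of $W$ is monic of degree $d+1$ and
vanishes on $X$. Write $t^R=FP+p$ with $\deg_tp\leq d$.

\smallskip\noindent
(1) {\it For infinitely many $R$ we have $\deg_tp<d$.} The cohomology of a
dihedral group is detected on its maximal elementary abelian $2$-subgroups
$E$ (see \cite{AM}), so it suffices to check this on each $E$. Let $q$ be the
least power of $2$ greater than $d$.

If $d$ is odd, then $E$ is generated by a reflection. Here
$P|_E=(t^2+xt)^{(d+1)/2}$ divides the additive polynomial $(t^2+xt)^{q/2}$.
For $R=2^j$ we get $\deg_tp\leq q/2<d$.

If $d$ is even, then $E$ is generated by the half-turn and a reflection. The
$i$th plane is the sum of the two characters of $E$ which take the value
$(-1)^{n/2+i}$ on the half-turn. The line is a character $\lambda_0$ which
takes the value $(-1)^{n/2}$ on it. Let $D$ be the product of $t+\lambda$
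over all four characters. Then $P|_E=D^{d/4}(t+\lambda_0)$ if $4\mid d$, and
$P|_E$ divides $D^{(d+2)/4}$ otherwise. In both cases $P|_E$ divides the
additive polynomial $D^{q/4}$. If $d$ is not a power of $2$, then $R=2^j$
again gives $\deg_tp\leq q/2<d$.

If $d$ is a power of $2$, then even $tP|_E$ divides $D^{q/4}=D^{d/2}$. For
$d\geq8$ this holds because $d/4+2\leq d/2$. For $d=4$ it holds because
$n/2=s+2$ is odd, so that $\lambda_0\neq0$. Dividing the remainder of
$t^{2^j}$ modulo $D^{d/2}$ by $t$, we get $\deg_tp\leq d-1$ for $R=2^j-1$.

\smallskip\noindent
(2) {\it Let $w_1\in H^1(B\Pi)$ be the determinant character of $W$. The
differential $\delta=\Sq+w_1+(R+d+1)t$ on $H^*(B\Pi)[t]$ is exact in positive
degrees.} It is the tensor product of $\Sq+w_1$ on $H^*(B\Pi)$ and
$\Sq+(R+d+1)t$ on $\zz[t]$. On $\zz[t]$, both $\Sq$ and $\Sq+t$ are exact in
positive degrees. If $4\nmid n$, then $H^*(B\Pi)$ is a polynomial ring on
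classes of degree one, and the K\"unneth formula proves the claim.

If $4\mid n$, then $H^*(B\Pi)=\zz[a,b,c]/(ab)$, see \cite{AM}. Here $a$ and
$b$ are the two characters which are nontrivial on the generating rotation,
and $c$ is the second Stiefel-Whitney class of the standard plane
representation, so $\Sq c=(a+b)c$. Now $d$ is even, and the generating
rotation has determinant $-1$ on $W$. We may therefore assume $w_1=a$. On
$c^j\,\zz[a,b]/(ab)$ the differential acts as $\Sq+a$ for even $j$, and as
$\Sq+b$ for odd $j$. The first sends $a^{2i}\mapsto a^{2i+1}$ and
$b^{2i+1}\mapsto b^{2i+2}$ for $i\geq0$, so it is exact. The second is exact
by symmetry.

\smallskip\noindent
(3) Take $R>d+1$ as in (1). Since $\Sq P=(w_1+(d+1)t)P$, we have
$(\Sq+Rt)(HP)=(\delta H)P$ for every $H$. In particular
$(\delta F)P=(\Sq+Rt)p$. The right side has degree at most $d$ in $t$, so
$\delta F=0$. By (2) we can write $F=\delta H$. The class $\Theta=HP$
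vanishes on $X$ and satisfies $t^R+\Sq\Theta+Rt\Theta=p$.
Proposition~\ref{prnon} completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thmmain}]
We work with the group $\zz\times\langle\gamma\rangle$, and let $\gamma$ act
antipodally on $S^k$.

(a) Let $Y=\thom(T,G)$ and $R=\chi(G)-1$. By (F1) and (F2), $t^R$ vanishes on
$Y\times X$. Tensoring the chain map $C_*(S^k)\to C_*(Y)$ of
Proposition~\ref{prchain}(2) with $C_*(X)$, we see that $t^R$ vanishes on
$S^k\times X$. The Gysin sequence of the projection to $X$ gives
\[
t^R=x^{k+1}m,\qquad m\in H^{R-k-1}_{\zz\times\langle\gamma\rangle}(X).
\]
Here $R-k-1\geq0$, since by (F3) no power of $t$ vanishes on $X$.

As $Y\neq\emptyset$, the graph $T$ is $(R+1)$-colorable. So there is a
$\zz$-map $X^\gamma\to S^{R-1}$, and $t^R$ vanishes on $X^\gamma$. By
Proposition~\ref{prper}, we have $t^{R+2^j}=x^{k+1+2^j}m$ for all large $j$.
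Hence $\sigma\leq R-k-1=\chi(G)-k-2$.

(b) Take any sufficiently large $R$ with
$t^R\in x^{R-\sigma}H^\sigma_{\zz\times\langle\gamma\rangle}(X)$, and put
$N=R+1$ and $k=R-\sigma-1$. Since $x^{k+1}$ vanishes on $S^k$, the class
$t^{N-1}$ vanishes on $S^k\times_{\langle\gamma\rangle}X$. Moreover
$k\leq2N-|V(T)|$. Proposition~\ref{prlift}, with $\Bbbk=\zz$, gives a
$\langle\gamma\rangle$-chain map $C_*(S^k)\to C_*(\thom(T,K_N))$. By
Proposition~\ref{prchain}(2) we have $\varpi_1^k(\thom(T,K_N))\neq0$, and
$k=N-\sigma-2$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{crlfix}]
By Theorem~\ref{thmmain} it suffices to show that $\sigma<d$ if and only if
$t^{d-1}$ vanishes on $X^\gamma$. If it vanishes, then $\sigma\leq d-1$ by
Proposition~\ref{prper}.

Conversely, let $\sigma<d$, and write $t^R=x^{R-\sigma}m$ with $R>\dim X$.
Since $X$ is $(d-1)$-acyclic, $m$ is a polynomial of degree $\sigma$ in $t$
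and $x$. It is nonzero by (F3). In the ring $H^*(X^\gamma/\zz)[x]$ we have
$t^R=0$, and hence $m=0$. Comparing coefficients of the powers of $x$, we
find that $t^i$ vanishes on $X^\gamma$ for some $i\leq\sigma\leq d-1$.
\end{proof}

\begin{rem}\label{remsw}
{\rm Let $s>d\geq3$, and let $\gamma$ be a flipping involution of
$\Gamma_{s,n}$. It contains at least $s$ transpositions. Choose
$j=\lceil(d+1)/2\rceil$ of them. By (F4), the corresponding coordinates give
a nowhere zero $\zz$-map $Q^\gamma\to\dr^j$. Since $j\leq d-1$,
Corollary~\ref{crlfix} shows that $(\Gamma_{s,n},\gamma)$ is not a
Stiefel-Whitney test graph.}
\end{rem}

\end{document}
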